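\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\prob}{\mathbb P}
\newcommand{\expec}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\hmin}{h_{\min}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\cut}{cut}

\title{An Arrhenius law without volume factor for stabilizer Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider commuting Pauli Hamiltonians with terms of bounded weight, coupled to a heat bath at inverse temperature $\beta$. We show that if the generalized energy barrier $\Gamma$ is bounded, then the Davies generator has a spectral gap that is uniform in the number of qubits, and the relaxation time is at most exponential in $\beta$. This removes the volume factor from Temme's bound, as predicted by Temme and by Temme and Kastoryano. If the barrier is attained by paths that visit each qubit a bounded number of times, the gap is at least of order $e^{-4\beta\Gamma}$ times the smallest rate. For the dephasing caused by a single logical operator, only the ordinary energy barrier of that operator is needed, and the exponent improves to $2\beta\Gamma$, in which the constant $2$ is optimal. The proofs use a random deletion of terms to cut long paths into short closed ones.
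\end{abstract}

\paragraph{Keywords} Arrhenius law, energy barrier, stabilizer Hamiltonian, Davies generator, spectral gap

\paragraph{Mathematics Subject Classification} 82C10, 81P73, 60K35

\section{Introduction}

A self-correcting quantum memory is a many-body system that preserves a quantum state for a long time while it is in contact with a heat bath. Most candidates are \emph{stabilizer Hamiltonians}, that is, sums of commuting Pauli operators. The bath is usually described by the Davies generator~\cite{Dav74}, a quantum analogue of Glauber dynamics. We refer to~\cite{BroEtAl16} for a survey.

The usual first test of a candidate is its \emph{energy barrier}: the energy that has to be reached when a logical error is built up one qubit at a time. Bravyi and Terhal~\cite{BraTer09} showed, for example, that this barrier is bounded for local stabilizer codes in two dimensions. Such results are turned into statements about lifetimes through the \emph{Arrhenius law}, according to which a barrier $\Gamma$ is crossed in a time exponential in $\beta\Gamma$. For a large system at a fixed temperature this is not evident. The paths of low energy may be few and very long, and they have to be followed through a positive density of thermal excitations. It has been proposed that entropic effects of this kind might protect a memory even when the barrier is bounded~\cite{BroAlSPac14}.

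Temme~\cite{Tem17} proved a general form of the law by the method of canonical paths~\cite{JerSin89}. He introduced a \emph{generalized energy barrier} $\Gamma$, which involves all Pauli errors, and bounded the spectral gap $\lambda$ by
\begin{equation}\label{eq-temme}
\lambda\geq \frac{\hmin}{4\ell}\,e^{-2\beta\Gamma}.
\end{equation}
Here $\hmin$ is the smallest transition rate and $\ell$ is the length of the longest path used, which is at least the number of qubits $N$. The bound was extended to abelian quantum doubles in~\cite{KomLanTem16} and to free energy barriers in~\cite{Bas25}. These extensions also contain a volume factor, as does the related cut-width bound for the Ising model~\cite{BerKenMosPer05}. Thus~\eqref{eq-temme} leaves open whether a system with a bounded barrier can have a relaxation time that grows as a power of $N$.

Temme~\cite{Tem17} and Temme and Kastoryano~\cite{TemKas15} conjectured that the volume factor is an artifact of the method, and more precisely that~\eqref{eq-temme} holds with $\ell$ replaced by a constant. In~\cite{Tem17} the factor is removed under additional conditions. Baspin~\cite[Open Question~3]{Bas25} asked whether the ordinary barrier of a logical operator already suffices to bound the decoherence of the logical information, also when the system as a whole relaxes slowly. In this direction, Yuan~\cite[Theorem~73]{Yua26} derived an upper bound on the memory time in three or more dimensions from the barrier estimate of Bravyi and Terhal, which grows with the size of the system.

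Gaps that are uniform in $N$ are known under other hypotheses. They hold for the two-dimensional toric code~\cite{AliFanHor09} and quantum doubles~\cite{LucPerPer23}, and in one dimension or at high temperature~\cite{KasBra16,TemKas15}. They also hold for translation-invariant CSS codes that satisfy a spatial mixing condition~\cite{SteEtAl25}, and for the heat-bath dynamics of lattice codes without short relations among their terms~\cite{YinEtAl26}. For the classical chain on matchings, the path-length factor was removed in~\cite{CheEtAl25} by combining paths with couplings.

Here we show that a bounded barrier is by itself enough. If every term acts on at most $w$ qubits, then $\lambda\geq\hmin(2we^\beta)^{-K(\Gamma)}$. We need neither a lattice nor translation invariance, and the terms may satisfy arbitrary relations. The same holds for the dephasing rate of a single logical operator in terms of its own barrier, which answers Baspin's question for thermally encoded information. For paths that visit each qubit a bounded number of times the constants are explicit. The exponent is then the conjectured $2\beta\Gamma$ for a logical operator, while for the full gap we only reach $4\beta\Gamma$. The precise statements are in Section~\ref{sec-main}.

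Our approach is to write the Gibbs measure as a mixture of measures in which a random set of terms has been deleted, as in the Edwards--Sokal coupling~\cite{EdwSok88}. An error that excites only deleted terms is a symmetry. The costs of commuting symmetries add up without any loss from their number, so it suffices to cut a long path into short paths that each produce a symmetry. If no qubit is visited often, this is a percolation problem on a graph of bounded cut-width, which we treat by a counting argument in the spirit of Park and Pham~\cite{ParPha24}. A general path may return to one qubit arbitrarily often, and then it has to be rerouted. We do this by an induction on the number of excitations. The idea of merging nearby excitations at every stage also appears in the barrier estimate of Bravyi and Haah~\cite{BraHaa11}.

\section{Model definitions and preliminary results}\label{sec-defs}

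We first introduce the Hamiltonians and their barriers. We then define the dynamics and reduce its study to an inequality for a classical measure.

\subsection{Stabilizer Hamiltonians and energy barriers}

We label the Hermitian Pauli operators on $N$ qubits, up to sign, as $\sigma(x)$ with $x\in V=\mathbb F_2^{2N}$, so that $\sigma(x)\sigma(y)$ equals $\sigma(x+y)$ up to a phase. The $3N$ labels of single-qubit Pauli operators are called \emph{letters} and are denoted by $e$. The Hamiltonian is
\begin{equation}
H=-\sum_{a\in\cA}J_ag_a,
\end{equation}
where $\cA$ is a finite set of \emph{checks}, the $J_a$ are nonzero real numbers, and the $g_a$ are commuting Hermitian Pauli operators. Each $g_a$ acts on at most $w$ qubits, where $w\geq1$. Exciting the check $a$ costs energy $\varepsilon_a=2|J_a|$. We choose the unit of energy so that
\begin{equation}\label{eq-units}
\varepsilon_a\geq1\qquad\text{for all }a\in\cA.
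\end{equation}

We identify subsets of a finite set with vectors over $\mathbb F_2$, so that the sum of two sets is their symmetric difference. The \emph{syndrome} $s(x)$ is the set of checks $a$ for which $g_a$ anticommutes with $\sigma(x)$. The map $s$ is linear.

A \emph{word} is a finite sequence $W=(e_1,\dots,e_\ell)$ of letters. Its length is $|W|=\ell$, its \emph{prefixes} are $x_t=e_1+\dots+e_t$ for $0\leq t\leq\ell$, and its \emph{value} is $[W]=x_\ell$. A word with value $\eta$ is also called a \emph{path} to $\eta$.

\begin{definition}[Energy barriers]
The \emph{height} of a path to $\eta$ is
\begin{equation}
\max_{0\leq t\leq\ell}\ \sum_{a\in s(x_t)\setminus s(\eta)}\varepsilon_a.
\end{equation}
Let $\Gamma(\eta)$ be the least height of a path to $\eta$. For an integer $k\geq1$, let $\Gamma_k(\eta)$ be the least height of a path to $\eta$ that acts on each qubit at most $k$ times.
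\end{definition}

Clearly $\Gamma(\eta)\leq\Gamma_k(\eta)$. If $s(\eta)=\varnothing$, as for a logical operator, then $\Gamma(\eta)$ is the ordinary barrier of~\cite{BraTer09}. The generalized barrier of~\cite{Tem17,KomLanTem16} is $\max_\eta\Gamma(\eta)$. The paths in~\cite{TemKas15} follow an enumeration of the qubits, which is traversed twice for the toric code, so that $k=2$ there. By~\eqref{eq-units}, along a path of height at most $\Gamma$ we have $|s(x_t)\setminus s(\eta)|\leq\Gamma$.

\subsection{Davies dynamics and a classical inequality}

Let $\rho=e^{-\beta H}/\tr e^{-\beta H}$ with $\beta\geq0$, and let $\Pi_E$ be the spectral projections of $H$. For a letter $e$, put $S_{e,\Delta}=\sum_E\Pi_{E+\Delta}\sigma(e)\Pi_E$. The \emph{Davies generator} acts on operators by
\begin{equation}
\cL A=\sum_{e,\Delta}h_e(\Delta)\Big(S_{e,\Delta}^\dagger AS_{e,\Delta}-\tfrac12\{S_{e,\Delta}^\dagger S_{e,\Delta},A\}\Big),
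\end{equation}
where the rates are positive and satisfy $h_e(\Delta)=e^{-\beta\Delta}h_e(-\Delta)$. We write $\hmin$ for the smallest rate $h_e(\Delta)$ with $S_{e,\Delta}\neq0$. For the Metropolis rates $\min\{1,e^{-\beta\Delta}\}$, we have $\hmin\geq e^{-\beta\Delta_0}$ if the energies $\varepsilon_a$ of the checks on each qubit add up to at most $\Delta_0$.

The generator is self-adjoint for the inner product $\langle A,A'\rangle_\rho=\tr(\rho A^\dagger A')$, see~\cite{Tem17}. Put $\cE(A)=-\langle A,\cL A\rangle_\rho$ and $\Var_\rho(A)=\|A\|_\rho^2-|\tr\rho A|^2$. The \emph{spectral gap} is
\begin{equation}
\lambda=\min_{\Var_\rho(A)>0}\frac{\cE(A)}{\Var_\rho(A)}.
\end{equation}
Now let $L=\sigma(\eta)$ with $\eta\neq0$ and $s(\eta)=\varnothing$. Since $LS_{e,\Delta}L=\pm S_{e,\Delta}$, the generator commutes with $A\mapsto LAL$. The \emph{dephasing rate} of $L$ is
\begin{equation}
\lambda_L=\min_{A\neq0,\ LAL=-A}\frac{\cE(A)}{\|A\|_\rho^2}.
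\end{equation}
Every operator $A$ that anticommutes with $L$ thus satisfies $\|e^{t\cL}A\|_\rho\leq e^{-\lambda_Lt}\|A\|_\rho$. Such operators have mean zero, so that $\lambda\leq\lambda_L$.

Fix a joint unit eigenvector $\psi$ of the $g_a$. For $x\in V$, let $u_a(x)\in\{0,\varepsilon_a\}$ be the eigenvalue of $|J_a|-J_ag_a$ on $\sigma(x)\psi$. Then $u_a(x+v)\neq u_a(x)$ exactly when $a\in s(v)$. For $b\geq0$ and $\eta\in V$, define a probability measure on $V$ by
\begin{equation}
\nu_{b,\eta}(x)\propto\exp\Big(-b\sum_{a\notin s(\eta)}u_a(x)\Big).
\end{equation}
For a function $F$ from $V$ to a Hilbert space and a measure $\nu$ on $V$, write
\begin{equation}
\cD_\nu(v)=\sum_{x\in V}\nu(x)\|F(x+v)-F(x)\|^2.
\end{equation}
Let $C(b,\eta)$ be the smallest constant such that, for $\nu=\nu_{b,\eta}$ and all such $F$,
\begin{equation}\label{eq-moving}
\cD_\nu(\eta)\leq C(b,\eta)\sum_e\cD_\nu(e).
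\end{equation}

\begin{proposition}[Reduction to the classical inequality]\label{prop-reduction}
We have
\begin{equation}
\lambda\geq\frac{\hmin}{\max_{\eta\in V}C(2\beta,\eta)}.
\end{equation}
If $L=\sigma(\eta)$ with $\eta\neq0$ and $s(\eta)=\varnothing$, then $\lambda_L\geq\hmin/C(\beta,\eta)$.
\end{proposition}

Comparisons of the Davies generator with a classical system on $V$ are used in~\cite{Tem17,Bas25}, and Artymowicz~\cite{Art26} identifies the low-lying spectra of the two systems for LDPC codes. We prove the form that we need in Appendix~\ref{apx-reduction}.

\section{Main results and discussion}\label{sec-main}

In both theorems below, $H$ is any Hamiltonian as in Section~\ref{sec-defs}, $\beta\geq0$ and $\Gamma\geq1$. The constant $K(\Gamma)<\infty$ depends on $\Gamma$ only.

\begin{theorem}[Spectral gap]\label{thm-gap}
If $\Gamma(\eta)\leq\Gamma$ for all $\eta\in V$, then
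\begin{equation}\label{eq-gap1}
\lambda\geq\hmin\,(2we^\beta)^{-K(\Gamma)}.
\end{equation}
If $\Gamma_k(\eta)\leq\Gamma$ for all $\eta\in V$, then
\begin{equation}\label{eq-gap2}
\lambda\geq\frac{\hmin}{k(8kw)^\Gamma}\,e^{-4\beta\Gamma}.
\end{equation}
\end{theorem}

\begin{theorem}[Dephasing by one logical operator]\label{thm-logical}
Let $L=\sigma(\eta)$ with $\eta\neq0$ and $s(\eta)=\varnothing$. If $\Gamma(\eta)\leq\Gamma$, then
\begin{equation}\label{eq-log1}
\lambda_L\geq\hmin\,(2we^\beta)^{-K(\Gamma)}.
\end{equation}
If $\Gamma_k(\eta)\leq\Gamma$, then
\begin{equation}\label{eq-log2}
\lambda_L\geq\frac{\hmin}{k(8kw)^\Gamma}\,e^{-2\beta\Gamma}.
\end{equation}
\end{theorem}

Theorem~\ref{thm-logical} makes no assumption on any other error, so it also applies when $\lambda$ is very small. To see what it says about storage, let $L'$ be a logical Pauli operator that anticommutes with $L$. The thermal encodings $\rho_\pm=(1\pm L')\rho$ of its two eigenvalues are orthogonal states. For $A$ of operator norm at most one, $\tr((\rho_+-\rho_-)e^{t\cL}A)=2\langle L',e^{t\cL}A\rangle_\rho$, and only the part $(A-LAL)/2$ of $A$ contributes to this. The Cauchy--Schwarz inequality therefore gives
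\begin{equation}
\tfrac12\big\|e^{t\cL^*}\rho_+-e^{t\cL^*}\rho_-\big\|_1\leq e^{-\lambda_Lt},
\end{equation}
where $\cL^*$ is the generator acting on states. Hence, as long as $w$ is bounded and $\hmin$ is bounded away from zero, a thermally encoded qubit with a bounded barrier has a bounded lifetime.

For a fixed finite system one expects the exponent $\beta\Gamma$ as $\beta\to\infty$. The next result shows that the factor $2$ is needed in a bound that is uniform in $N$.

\begin{proposition}[The exponent $2$ is optimal]\label{prop-sharp}
Let $\Gamma\geq4$ be an even integer. For all sufficiently large $\beta$, there is a Hamiltonian with $w=2$ and $\max_\eta\Gamma_1(\eta)\leq\Gamma$, and a logical operator $L$, such that for the Metropolis rates
\begin{equation}
\lambda\leq\lambda_L\leq c_\Gamma\,\hmin\,e^{-\beta(2\Gamma-6)},
\end{equation}
where $c_\Gamma$ depends on $\Gamma$ only.
\end{proposition}

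So the constant $2$ in~\eqref{eq-log2} cannot be lowered, and the best constant in the exponent of~\eqref{eq-gap2} lies between $2$ and $4$. The precise form of the conjecture in~\cite{Tem17,TemKas15} predicts the value $2$, and we have not proved this. Our loss comes from Proposition~\ref{prop-reduction}, where conditioning on the difference of two independent samples doubles $\beta$.

In~\eqref{eq-gap1} and~\eqref{eq-log1} there is no restriction on the length of the paths. The price is that our $K(\Gamma)$ grows very rapidly with $\Gamma$, and we do not know whether it can be taken to be linear. We also do not know whether the dependence on $w$ is necessary, or whether the barrier has to be measured in units of the weakest coupling as in~\eqref{eq-units}. Neither restriction is present in~\eqref{eq-temme}.

\section{Proofs}

Theorems~\ref{thm-gap} and~\ref{thm-logical} follow from Proposition~\ref{prop-reduction} and the two bounds on $C(b,\eta)$ in Propositions~\ref{prop-bounded} and~\ref{prop-general} below, after doubling $K(\Gamma)$. Proposition~\ref{prop-sharp} is proved in Section~\ref{sec-sharp}.

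Until then we fix $b$ and $\eta$ and write $\nu=\nu_{b,\eta}$. The checks in $s(\eta)$ enter neither $\nu$ nor the height of a path to $\eta$. We therefore remove them from $\cA$ and from all syndromes. The map $s$ remains linear, and from now on
\begin{equation}\label{eq-closed}
s(\eta)=\varnothing.
\end{equation}

\subsection{Random deletion of checks}

Put $q_a=\frac12e^{-b\varepsilon_a}$, and let $(X,\omega)$ be a random element of $V\times2^{\cA}$ with law
\begin{equation}\label{eq-joint}
\prob[X=x,\ \omega=S]\propto\prod_{a\in S}q_a\prod_{a\notin S}\big(e^{-bu_a(x)}-q_a\big).
\end{equation}
We call the checks in $\omega$ \emph{deleted}. Summing over $S$ shows that $X$ has law $\nu$. Given $X=x$, the checks are deleted independently, and $a$ is deleted with probability $q_ae^{bu_a(x)}\geq q_a$.

Let $\nu_\omega$ be the law of $X$ given $\omega$. Each factor in the second product in~\eqref{eq-joint} lies in $[q_a,1]$, and hence
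\begin{equation}\label{eq-ratio}
\nu_\omega(x)\leq\nu_\omega(x+v)\prod_{a\in s(v)\setminus\omega}q_a^{-1}.
\end{equation}
In particular, $\nu_\omega$ is invariant under translation by $v$ if $s(v)\subseteq\omega$. For a word $W$, let $\kappa_\omega(W)$ be the maximum of the product in~\eqref{eq-ratio} over the prefixes $v$ of $W$.

An \emph{$\omega$-decomposition} is a list of words $W_1,\dots,W_n$ such that $\sum_i[W_i]=\eta$ and $s([W_i])\subseteq\omega$ for all $i$. Its \emph{load} on a letter $e$ is
\begin{equation}
c_e(\omega)=\sum_{i=1}^nm_e(W_i)\,|W_i|\,\kappa_\omega(W_i),
\end{equation}
where $m_e(W)$ is the number of occurrences of $e$ in $W$.

\begin{lemma}\label{lem-load}
If an $\omega$-decomposition is chosen for every $\omega$, then
\begin{equation}
C(b,\eta)\leq\max_{e,x}\expec[c_e(\omega)\mid X=x].
\end{equation}
\end{lemma}

\begin{proof}
Fix $\omega$. The translations $\tau_i$ by $[W_i]$ are commuting unitary involutions of $L^2(\nu_\omega)$, and their product is the translation by $\eta$. On a joint eigenspace on which the product equals $-1$, at least one $\tau_i$ equals $-1$. Decomposing $F$ into these orthogonal eigenspaces gives
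\begin{equation}
\cD_{\nu_\omega}(\eta)\leq\sum_i\cD_{\nu_\omega}([W_i]).
\end{equation}
For a word $W=(e_1,\dots,e_\ell)$, the Cauchy--Schwarz inequality and~\eqref{eq-ratio} give
\begin{align*}
\cD_{\nu_\omega}([W])&\leq|W|\sum_{t=1}^\ell\sum_x\nu_\omega(x)\|F(x+x_{t-1}+e_t)-F(x+x_{t-1})\|^2\\
&\leq|W|\,\kappa_\omega(W)\sum_{t=1}^\ell\cD_{\nu_\omega}(e_t).
\end{align*}
We combine the two inequalities and average over $\omega$ to get
\[
\cD_\nu(\eta)\leq\sum_e\expec\big[c_e(\omega)\|F(X+e)-F(X)\|^2\big].
\]
Conditioning on $X$ finishes the proof.
\end{proof}

\subsection{Paths with a bounded number of visits}

We begin with an estimate for percolation. For a multigraph on $\{1,\dots,\ell\}$, let $\cut(u)$ be the set of edges with one endpoint at most $u$ and the other larger than $u$.

\begin{lemma}[Mean cluster size]\label{lem-cluster}
Suppose that the edges are removed independently. Suppose also that, for every $u$, we have $|\cut(u)|\leq\Gamma$, and that all edges of $\cut(u)$ are removed with probability at least $1/Q$. Then the cluster of any vertex $t$ has expected size at most $4^\Gamma Q$.
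\end{lemma}

\begin{proof}
Let $I_u$ be the event that $t$ is connected to $u$ once all edges of $\cut(u)$ have been put back. This event is independent of the edges of $\cut(u)$, and it occurs whenever $t$ is connected to $u$. Call $u$ \emph{exposed} if $I_u$ occurs and all edges of $\cut(u)$ are removed. Then
\[
\prob[t\text{ is connected to }u]\leq\prob[I_u]\leq Q\,\prob[u\text{ is exposed}].
\]
It thus suffices to show that every configuration has at most $4^\Gamma$ exposed vertices.

The cuts that are entirely removed divide $\{1,\dots,\ell\}$ into intervals, which we call blocks. Every edge between two different blocks is removed. For each block, rank the edges that leave it to the right by how far they reach, starting with the farthest and breaking ties in a fixed way. Rank the edges that leave it to the left in the same way.

An exposed vertex $u$ is the right end of its block. Since $I_u$ occurs, there is a self-avoiding walk on the blocks, from the block of $t$ to the block of $u$, that uses only edges of $\cut(u)$. Every step crosses this cut. The steps therefore alternate in direction, and the last step, if there is one, goes to the left. Let $r_1,\dots,r_n\geq1$ be the ranks of the edges used. This sequence determines the directions of the steps, hence the walk, and hence $u$.

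If a step uses the edge of rank $r_i$, then the edges of smaller rank in the same direction also belong to $\cut(u)$. Edges that leave different blocks in the same direction are distinct. So the ranks of the steps to the right add up to at most $\Gamma$, and the same holds for the steps to the left. There are $4^{\lfloor\Gamma\rfloor}$ sequences of positive integers with sum at most $2\lfloor\Gamma\rfloor$, including the empty one. This proves the lemma.
\end{proof}

\begin{proposition}[Bounded number of visits]\label{prop-bounded}
If $\Gamma_k(\eta)\leq\Gamma$, then $C(b,\eta)\leq k(8kw)^\Gamma e^{2b\Gamma}$.
\end{proposition}

\begin{proof}
Let $(e_1,\dots,e_\ell)$ be a path to $\eta$ of height at most $\Gamma$ that acts on each qubit at most $k$ times. For a check $a$, list the times $t_1<t_2<\cdots$ at which $a\in s(e_t)$. There are at most $kw$ of them, and their number is even by~\eqref{eq-closed}. Join $t_1$ to $t_2$, $t_3$ to $t_4$, and so on, by edges with label $a$. In the resulting multigraph on $\{1,\dots,\ell\}$, the set $\cut(u)$ consists of exactly one edge for each check in $s(x_u)$.

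Given $\omega$, remove the edges whose label is deleted. For each cluster, form the word of its letters $e_t$ in increasing order of $t$. An edge with label $a\notin\omega$ has either both or none of its endpoints in the cluster. Therefore the value of this word has its syndrome in $\omega$, and its prefix up to time $u$ has its syndrome in $\omega\cup s(x_u)$. We obtain an $\omega$-decomposition with
\begin{equation}\label{eq-loadbounded}
c_e(\omega)\leq2^\Gamma e^{b\Gamma}\sum_{t:\,e_t=e}|\text{cluster of }t|.
\end{equation}

Now condition on $X=x$. Consider a second model, in which every edge with label $a$ is removed independently with probability $2q_a/(kw)$. There are at most $kw/2$ such edges, so the probability that one of them is removed is at most $q_a$. We can thus couple the two models so that $a\in\omega$ whenever an edge with label $a$ is removed in the second model. The clusters of the second model then contain those of the first. Lemma~\ref{lem-cluster} applies to the second model with $Q=(kw)^\Gamma e^{b\Gamma}$. The sum in~\eqref{eq-loadbounded} has at most $k$ terms, so the result follows from Lemma~\ref{lem-load}.
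\end{proof}

\subsection{Arbitrary paths: reducing the number of particles}

Let $\Gamma\geq1$ be an integer and fix a path to $\eta$ of height at most $\Gamma$. All words below use only letters of this path. Let $\cA_0$ be the set of checks that lie in the syndrome of some prefix of the path. The syndromes of all these words lie in $\cA_0$, and $\varepsilon_a\leq\Gamma$ for $a\in\cA_0$. Put
\begin{equation}
T=2T_0we^{b\Gamma},
\end{equation}
where $T_0=T_0(\Gamma)\geq1$ is chosen at the end. Then $T\geq2w$, and $q_a\geq1/T$ for $a\in\cA_0$.

We call a quantity \emph{bounded} if it is at most $K$, and \emph{polynomial} if it is at most $T^K$, for a constant $K$ that depends only on $\Gamma$ and not on the choice of $T_0$. These constants are allowed to increase in each of the $\Gamma$ steps of the construction. A relation between two sets is \emph{sparse} if every element of either set is related to polynomially many elements of the other. Unions and compositions of a bounded number of sparse relations are sparse.

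We think of the path as the history of at most $\Gamma$ particles. A particle that can travel far by itself is likely to reach deleted checks, where it can be left at no cost. A particle that cannot do so is moved to a standard position. After that, the largest number of particles can only be reached when two of them come out of the same move, and we merge these two. The following definition records what is preserved when this is repeated.

\begin{definition}[Presentation]
A \emph{presentation} consists of finite sets of \emph{particles}, \emph{moves} and \emph{reservoirs}, with the following data.
\begin{itemize}
\item Each particle $c$ has a \emph{shape} $\sh(c)\subseteq\cA_0$. For a set $U$ of particles, $\sh(U)=\sum_{c\in U}\sh(c)$.
\item Each reservoir is a nonempty finite list of subsets of $\cA_0$, called \emph{slots}. A \emph{selection} $\theta$ chooses one entry of every list.
\item Each move $\mu$ has a set $\partial\mu$ of particles, a set $\cR(\mu)$ of reservoirs, and a word $W_\mu^\theta$ for every selection $\theta$.
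\end{itemize}
A reservoir is \emph{blocked} if none of its slots is contained in $\omega$. The presentation has \emph{level} $d\in\{0,\dots,\Gamma\}$ if the following conditions hold.
\begin{enumerate}[(a)]
\item The shapes, the slots and the sets $\partial\mu$ have bounded size. The words $W_\mu^\theta$ have polynomial length.
\item The following relations are sparse: $a\in\sh(c)$; $c\in\partial\mu$; $R\in\cR(\mu)$; $a$ lies in a slot of $R$; and $e$ occurs in $W_\mu^\theta$ for some $\theta$.
\item Outside the selected slots of the reservoirs in $\cR(\mu)$, the syndrome of every prefix of $W_\mu^\theta$ has bounded size, and the syndrome of $[W_\mu^\theta]$ agrees with $\sh(\partial\mu)$.
\item There is a sequence of moves $\mu_1,\dots,\mu_\ell$ with $\sum_t[W_{\mu_t}^\theta]=\eta$ for all $\theta$, such that the \emph{states} $U_t=\partial\mu_1+\dots+\partial\mu_t$ satisfy $|U_t|\leq d$ and $U_\ell=\varnothing$.
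\item The reservoirs are divided into at most $\Gamma-d$ generations. For every $x$, given $X=x$, any $j$ distinct reservoirs of one generation are all blocked with probability at most $e^{-\Gamma Tj}$.
\end{enumerate}
\end{definition}

A presentation does not depend on $\omega$, and there is no bound on the length of the sequence in (d).

The given path is a presentation of level $\Gamma$ without reservoirs. Its particles are the checks $a\in\cA_0$, with $\sh(a)=\{a\}$. Its moves are the distinct letters $e$ of the path, with $\partial e=s(e)$ and with the one-letter word $(e)$. Indeed, $|s(e)|\leq2\Gamma$, and each check lies in the syndrome of at most $2w\leq T$ letters.

\begin{lemma}[Lowering the level]\label{lem-lower}
If there is a presentation of level $d\geq1$, then there is a presentation of level $d-1$.
\end{lemma}

\begin{proof}
Let $B\geq1$ be a bound on the size of the shapes and let $\Lambda\geq1$ be a polynomial bound for the relations in (b). The number
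\[
r=\big\lceil\Gamma T^{B+1}(B\Lambda+1)\big\rceil
\]
is then polynomial.

\emph{Step 1: new reservoirs.}
Form a graph on the particles by joining $c$ and $c'$ if $\partial\mu=\{c,c'\}$ for some move $\mu$. Its degrees are at most $\Lambda$. Every component with at least $r$ vertices can be partitioned into connected \emph{pieces} with between $r$ and $(\Lambda+1)r$ vertices. To see this, root a spanning tree and repeatedly cut off a minimal subtree of descendants with at least $r$ vertices, which has at most $\Lambda r$ vertices. When fewer than $r$ vertices remain, add them to the last piece. A component with fewer than $r$ vertices is taken as a single piece.

A piece is \emph{large} if it has at least $r$ vertices. A piece that is not large is \emph{absorbing} if it contains a particle $c_0$ with $\partial\mu_0=\{c_0\}$ for some move $\mu_0$. In that case we fix such a $c_0$ and $\mu_0$. The remaining pieces are \emph{trapping}.

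For each large piece we add a reservoir, whose slots are the shapes of the particles in the piece. These reservoirs form a new generation. Any $j$ large pieces contain at least $jr$ particles, and the shape of a particle meets the shapes of at most $B\Lambda$ others. We can therefore find at least $j\Gamma T^{B+1}$ of these particles with pairwise disjoint shapes. Given $X=x$, these shapes are contained in $\omega$ independently, each with probability at least $T^{-B}$. This proves (e).

\emph{Step 2: moving each particle to an anchor.}
Given a selection $\theta$, we choose an \emph{anchor} in each piece. In a large piece it is the particle whose slot is selected, in an absorbing piece it is $c_0$, and in a trapping piece it is a fixed particle that does not depend on $\theta$. For a particle $c$, let $P_c^\theta$ be the concatenation of the words of the moves along a self-avoiding walk within its piece from $c$ to the anchor. In an absorbing piece we append $W_{\mu_0}^\theta$.

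Let $\varphi(c)$ be the set consisting of the anchor if the piece of $c$ is trapping, and let $\varphi(c)=\varnothing$ otherwise. Extend $\varphi$ linearly to sets of particles. We modify every move $\mu$ as follows.
\begin{itemize}
\item Its word becomes $W_\mu^\theta$ followed by the words $P_c^\theta$ for $c\in\partial\mu$.
\item Its set of particles becomes $\partial'\mu=\varphi(\partial\mu)$.
\item For every piece that meets $\partial\mu$, we add to $\cR(\mu)$ the new reservoir of the piece, if it is large, and the old sets $\cR(\tilde\mu)$ of all moves $\tilde\mu$ for which $\partial\tilde\mu$ meets the piece.
\end{itemize}
The pieces have polynomial size, so lying in the same piece is a sparse relation between particles. It follows that (a) and (b) still hold.

To verify (c), we compute syndromes outside the selected slots of the enlarged set $\cR(\mu)$. Along the walk from $c$, the shapes telescope. A prefix of $P_c^\theta$ thus has syndrome $\sh(c)+\sh(c')$, for some $c'$ on the walk, plus the syndrome of a prefix of one old word. This has bounded size. The value of $P_c^\theta$ has syndrome $\sh(c)+\sh(\varphi(c))$, because the shape of the anchor is the selected slot in a large piece and is cancelled by $\mu_0$ in an absorbing piece. Summing over the boundedly many $c\in\partial\mu$ gives (c), with $\partial'\mu$ in place of $\partial\mu$.

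Since $U_\ell=\varnothing$, every particle belongs to $\partial\mu_t$ for an even number of times $t$. The values of the added words therefore cancel, and the values of the modified words still add up to $\eta$. The new states are $\varphi(U_t)$, and they have at most $d$ elements.

\emph{Step 3: states with $d$ particles.}
Let $Z(\mu)$ be the collection of two-element subsets of $\bigcup_{c\in\partial\mu}\varphi(c)$. We claim that if $\partial'\mu_t\neq\varnothing$, and one of the states $\varphi(U_{t-1})$ and $\varphi(U_t)$ has $d$ elements, then this state contains a member of $Z(\mu_t)$.

By symmetry, suppose that $|\varphi(U_t)|=d$. Then $U_t$ consists of $d$ particles in distinct trapping pieces. Since $|U_{t-1}|\leq|U_t|$, at least half of the nonempty set $\partial\mu_t$ lies in $U_t$. If $|\partial\mu_t|=1$, then its particle lies in $U_t$ and in a piece that is not trapping, which is impossible. If $|\partial\mu_t|=2$, then its particles lie in one component, so that $\partial'\mu_t=\varnothing$, which is excluded. Hence $|\partial\mu_t|\geq3$, and two particles of $\partial\mu_t$ lie in $U_t$. This proves the claim.

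\emph{Step 4: merging two particles.}
The particles of the new presentation are the anchors of the trapping pieces, together with one new particle $\hat z$ for each pair $z\in\bigcup_\mu Z(\mu)$. We put $\sh(\hat z)=\sh(z)$, $\delta(z)=z\cup\{\hat z\}$ and $\delta(\varnothing)=\varnothing$. Adding $\delta(z)$ to a state that contains $z$ replaces these two particles by $\hat z$. There are two kinds of new moves.
\begin{itemize}
\item For every $\mu$ and all $z,z'\in Z(\mu)\cup\{\varnothing\}$, there is a move $(\mu,z,z')$ with particle set $\partial'\mu+\delta(z)+\delta(z')$. It has the word and the reservoirs of the modified move $\mu$.
\item There are \emph{idle} moves, with empty word and no reservoirs. There is one with particle set $\delta(z)$ for every pair $z$, and one with particle set $\delta(z)+\delta(z')$ for any two pairs that intersect.
\end{itemize}
The sets $Z(\mu)$ have bounded size, and a given anchor lies in a member of $Z(\mu)$ for only polynomially many $\mu$. So (a) and (b) hold. Condition (c) holds because $\sh(\delta(z))=\varnothing$, and (e) is not affected.

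It remains to verify (d). We first perform all steps with $\partial'\mu_t=\varnothing$, as moves $(\mu_t,\varnothing,\varnothing)$. They leave the state empty. We then perform the other steps in their original order, replacing $\mu_t$ by $(\mu_t,z^-,z^+)$. Here $z^-\subseteq\varphi(U_{t-1})$ is a pair given by Step~3 if this state has $d$ elements, and $z^-=\varnothing$ otherwise. We choose $z^+\subseteq\varphi(U_t)$ in the same way. The move takes $\varphi(U_{t-1})+\delta(z^-)$ to $\varphi(U_t)+\delta(z^+)$, and both have at most $d-1$ elements.

Between two such steps we may have to pass from $U+\delta(z)$ to $U+\delta(z')$, where $|U|=d$ and $z\neq z'$ are pairs in $U$. If the pairs intersect, one idle move does this. If they are disjoint, we apply $\delta(z')$ and then $\delta(z)$, passing through a state with $d-2$ elements. Idle moves do not change the sum of the values. Hence (d) holds with $d-1$ in place of $d$.
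\end{proof}

\subsection{Arbitrary paths: bounding the load}

\begin{proposition}[Arbitrary paths]\label{prop-general}
If $\Gamma(\eta)\leq\Gamma$, then $C(b,\eta)\leq(2we^b)^{K(\Gamma)}$, where $K(\Gamma)$ depends on $\Gamma$ only.
\end{proposition}

\begin{proof}
We may round $\Gamma$ up to a positive integer. Applying Lemma~\ref{lem-lower} $\Gamma$ times gives a presentation of level $0$. Let $M$ be the set of moves that occur an odd number of times in the sequence in (d). Then $\partial\mu=\varnothing$ for $\mu\in M$, and $\sum_{\mu\in M}[W_\mu^\theta]=\eta$ for every $\theta$.

Call two reservoirs adjacent if they lie in a common set $\cR(\mu)$, or if a slot of one meets a slot of the other. By (b), this relation is sparse. Let $B$ be an upper bound for the bounded quantities in (a) and (c). Let $\Lambda\geq1$ be a polynomial upper bound for the lengths of the words, for the relations in (b), and for the number of neighbors of a reservoir.

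Given $\omega$, choose $\theta$ so that the selected slot of every unblocked reservoir is contained in $\omega$. A \emph{cluster} is a connected component of the set of blocked reservoirs. If $\cR(\mu)$ contains blocked reservoirs, then they all lie in one cluster. We assign $\mu$ to this cluster and let $j(\mu)$ be its size. Otherwise we put $j(\mu)=0$.

For each cluster, concatenate the words $W_\mu^\theta$ of the moves $\mu\in M$ assigned to it. Keep each word $W_\mu^\theta$ with $\mu\in M$ and $j(\mu)=0$ as a word of its own. We claim that this is an $\omega$-decomposition. The values add up to $\eta$. By (c), the value of a word with $j(\mu)=0$ has its syndrome in $\omega$. Outside $\omega$, the value of the word of a cluster has its syndrome in the union of the selected slots of that cluster. These unions are disjoint for different clusters, while all the syndromes add up to $s(\eta)=\varnothing$. So each of these syndromes is contained in $\omega$, as claimed.

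Let $\mu\in M$ and $j=j(\mu)$. The word that contains $W_\mu^\theta$ is made of at most $(j+1)\Lambda$ moves, so its length is at most $(j+1)\Lambda^2$. By (c), the syndrome of each of its prefixes has at most $Bj+B$ checks outside $\omega$. Since $q_a\geq1/T$,
\begin{equation}\label{eq-loadgeneral}
c_e(\omega)\leq\sum_{\mu}(j(\mu)+1)\,\Lambda^3\,T^{B(j(\mu)+1)}.
\end{equation}
Here the sum runs over the moves $\mu$ such that $e$ occurs in $W_\mu^\theta$ for some $\theta$. This is a set of at most $\Lambda$ moves, and it does not depend on $\omega$.

A given reservoir lies in at most $\Lambda^{2j}$ connected sets of $j$ reservoirs, as one sees by walking around a spanning tree. Among any $j$ reservoirs, at least $j/\Gamma$ belong to one generation. Hence, by (e),
\[
\prob[j(\mu)=j\mid X=x]\leq\Lambda^{2j+1}e^{-Tj}\qquad\text{for all }j\geq0.
\]
Together with~\eqref{eq-loadgeneral} this gives
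\[
\expec[c_e(\omega)\mid X=x]\leq\Lambda^5T^B\sum_{j\geq0}(j+1)\big(\Lambda^2T^Be^{-T}\big)^j.
\]
Since $\Lambda^2T^B$ is polynomial, we can choose $T_0$, depending only on $\Gamma$, such that $\Lambda^2T^Be^{-T}\leq1/2$. The expected load is then at most $4\Lambda^5T^B$. This is polynomial in $T=2T_0we^{b\Gamma}$, and the result follows from Lemma~\ref{lem-load}.
\end{proof}

\subsection{Optimality of the exponent}\label{sec-sharp}

\begin{proof}[Proof of Proposition~\ref{prop-sharp}]
Let $n=\Gamma-1$, which is odd, and put
\[
p=\binom{4n^2}{n}(2e^{-\beta})^n,\qquad m=\Big\lfloor\frac1{2p}\Big\rfloor.
\]
For large $\beta$ we have $m\geq2$ and $m\geq1/(4p)$. Consider the Ising Hamiltonian $H=-\frac12\sum_{i\sim i'}Z_iZ_{i'}$ on the grid with $n$ rows and $nm$ columns, and let $L=\prod_iX_i$. Any Pauli error can be built up qubit by qubit, one column after another. A check in $s(x_t)\setminus s(\eta)$ joins a qubit that has been treated to one that has not, and there are at most $n+1$ such checks. So $\Gamma_1(\eta)\leq\Gamma$ for all $\eta$. Moreover, $\hmin\geq e^{-4\beta}$.

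Divide the grid into $m$ squares of side $n$. Let $A$ be the diagonal operator that is the sum, over the squares, of the majority sign in the square. It anticommutes with $L$.

Call the union of two adjacent squares \emph{good} if it contains fewer than $n$ violated edges. In a good rectangle, the numbers $n_1$ of nonconstant rows and $n_2$ of nonconstant columns satisfy $n_1+n_2\leq n-1$. There is thus a constant row and a constant column, and so all constant rows and columns have the same sign. The other sign occupies at most $n_1n_2\leq(n-1)^2/4$ sites. Hence the two squares have the same majority, and no single flip changes either majority.

We use two standard facts about the random-cluster representation~\cite[Chapters~1 and~3]{Gri06}. A violated edge is closed, and an edge is closed with probability at most $2e^{-\beta}$ given the states of all other edges. Any $n$ given edges are therefore all violated with probability at most $(2e^{-\beta})^n$, and a rectangle fails to be good with probability at most $p$. With probability at least $1/2$ all rectangles are good, which gives $\|A\|_\rho^2\geq m^2/2$.

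A spin is flipped by two letters, each at rate at most one. The flip changes $A$ with probability at most $p$, and then by $2$. Hence $\cE(A)\leq4mn^2p$, and
\[
\lambda_L\leq\frac{8n^2p}{m}\leq32n^2p^2=c_\Gamma e^{-2\beta n}\leq c_\Gamma\,\hmin\,e^{-\beta(2\Gamma-6)}.\qedhere
\]
\end{proof}

\appendix
\section{Reduction to the classical inequality}\label{apx-reduction}

We prove Proposition~\ref{prop-reduction} by way of two lemmas. Write $\pi=\nu_{\beta,0}$.

\begin{lemma}\label{lem-lift}
For an operator $A$, let $F(x)=\sigma(x)A\sigma(x)\psi$, and let $X$ and $Y$ be independent with law $\pi$. Then, for all $v\in V$,
\begin{equation}
\cD_\pi(v)=\|[\sigma(v),A]\|_\rho^2\qquad\text{and}\qquad\Var_\rho(A)=\tfrac12\expec\|F(X)-F(Y)\|^2.
\end{equation}
\end{lemma}

\begin{proof}
The sum $\sum_x\sigma(x)\psi\psi^\dagger\sigma(x)$ is a multiple of the identity, and $\sigma(x)\psi$ is an eigenvector of $H$ with eigenvalue $\sum_a(u_a(x)-|J_a|)$. Multiplying by $e^{-\beta H}$ shows that
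\[
\rho=\sum_x\pi(x)\,\sigma(x)\psi\psi^\dagger\sigma(x).
\]
Since $F(x+v)-F(x)=-\sigma(x)\sigma(v)[\sigma(v),A]\sigma(x)\psi$, the first identity follows. In the same way, $\expec\|F(X)\|^2=\|A\|_\rho^2$.

Next, $\expec F(X)=\Phi(A)\psi$, where $\Phi(A)=\sum_x\pi(x)\sigma(x)A\sigma(x)$. The map $\Phi$ multiplies each Pauli operator by a scalar. Suppose that $\sigma(y)$ is not proportional to a product of the $g_a$. Then some $\sigma(v)$ commutes with all $g_a$ and anticommutes with $\sigma(y)$. As $\pi$ is invariant under translation by $v$, we get $\Phi(\sigma(y))=0$. So $\Phi(A)$ is a linear combination of products of the $g_a$, and $\psi$ is an eigenvector of it. The eigenvalue is $\psi^\dagger\Phi(A)\psi=\tr\rho A$. Thus $\|\expec F(X)\|=|\tr\rho A|$, which gives the second identity.
\end{proof}

The next step uses duplicate variables, as in the proof of the Griffiths inequalities in~\cite{Gin70}.

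\begin{lemma}\label{lem-commutators}
For every operator $A$,
\begin{equation}\label{eq-varbound}
\Var_\rho(A)\leq\tfrac12\max_\eta C(2\beta,\eta)\sum_e\|[\sigma(e),A]\|_\rho^2.
\end{equation}
If $s(\eta)=\varnothing$ and $A$ anticommutes with $\sigma(\eta)$, then
\begin{equation}\label{eq-oddbound}
4\|A\|_\rho^2\leq C(\beta,\eta)\sum_e\|[\sigma(e),A]\|_\rho^2.
\end{equation}
\end{lemma}

\begin{proof}
Take $F$, $X$ and $Y$ as in Lemma~\ref{lem-lift}. Given $X+Y=\eta$, the law of $X$ is proportional to $\pi(x)\pi(x+\eta)$. The sum $u_a(x)+u_a(x+\eta)$ equals $\varepsilon_a$ if $a\in s(\eta)$, and $2u_a(x)$ otherwise. This conditional law is therefore $\nu_{2\beta,\eta}$. We apply~\eqref{eq-moving} to it and average over $\eta$, which gives
\[
\expec\|F(X)-F(Y)\|^2\leq\max_\eta C(2\beta,\eta)\sum_e\cD_\pi(e).
\]
By Lemma~\ref{lem-lift} this is~\eqref{eq-varbound}. In the second case $\nu_{\beta,\eta}=\pi$ and $\cD_\pi(\eta)=4\|A\|_\rho^2$, so~\eqref{eq-oddbound} is~\eqref{eq-moving}.
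\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-reduction}]
Expanding the definition of $\cL$ gives
\[
\cL(A^\dagger A)-\cL(A^\dagger)A-A^\dagger\cL(A)=\sum_{e,\Delta}h_e(\Delta)[S_{e,\Delta},A]^\dagger[S_{e,\Delta},A].
\]
We take the trace against $\rho$. Since $\rho$ is stationary and $\cL$ is self-adjoint, we obtain
\begin{equation}\label{eq-dirichlet}
\cE(A)=\tfrac12\sum_{e,\Delta}h_e(\Delta)\|[S_{e,\Delta},A]\|_\rho^2.
\end{equation}

The eigenspaces of $A\mapsto[H,A]$ are orthogonal for $\langle\cdot,\cdot\rangle_\rho$, and the identity lies in one of them. They are preserved by $\cL$, and by conjugation with any Pauli operator that commutes with $H$. It therefore suffices to bound the quotients that define $\lambda$ and $\lambda_L$ when $A$ lies in one eigenspace, say $[H,A]=\xi A$. Then $[S_{e,\Delta},A]$ lies in the eigenspace of $\xi+\Delta$. For fixed $e$, these commutators are thus orthogonal, and their sum is $[\sigma(e),A]$. Hence~\eqref{eq-dirichlet} gives
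\[
\cE(A)\geq\tfrac12\hmin\sum_e\|[\sigma(e),A]\|_\rho^2.
\]
Both statements now follow from Lemma~\ref{lem-commutators}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AliFanHor09}
R.~Alicki, M.~Fannes and M.~Horodecki.
On thermalization in Kitaev's 2D model.
{\em Journal of Physics A}, {\bf 42}:065303, (2009).

\bibitem{Art26}
A.~Artymowicz.
Classical comparison theorem for Davies Lindbladians of qLDPC codes.
Preprint, arXiv:2612.40063, (2026).

\bibitem{Bas25}
N.~Baspin.
The free energy barrier: an Eyring--Polanyi bound for stabilizer Hamiltonians, with applications to quantum error correction.
Preprint, arXiv:2509.17356, (2025).

\bibitem{BerKenMosPer05}
N.~Berger, C.~Kenyon, E.~Mossel and Y.~Peres.
Glauber dynamics on trees and hyperbolic graphs.
{\em Probability Theory and Related Fields}, {\bf 131}:311--340, (2005).

\bibitem{BraHaa11}
S.~Bravyi and J.~Haah.
Energy landscape of 3D spin Hamiltonians with topological order.
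{\em Physical Review Letters}, {\bf 107}:150504, (2011).

\bibitem{BraTer09}
S.~Bravyi and B.~Terhal.
A no-go theorem for a two-dimensional self-correcting quantum memory based on stabilizer codes.
{\em New Journal of Physics}, {\bf 11}:043029, (2009).

\bibitem{BroAlSPac14}
B.J.~Brown, A.~Al-Shimary and J.K.~Pachos.
Entropic barriers for two-dimensional quantum memories.
{\em Physical Review Letters}, {\bf 112}:120503, (2014).

\bibitem{BroEtAl16}
B.J.~Brown, D.~Loss, J.K.~Pachos, C.N.~Self and J.R.~Wootton.
Quantum memories at finite temperature.
{\em Reviews of Modern Physics}, {\bf 88}:045005, (2016).

\bibitem{CheEtAl25}
X.~Chen, W.~Feng, Z.~Ju, T.~Miao, Y.~Yin and X.~Zhang.
Faster mixing of the Jerrum--Sinclair chain.
Preprint, arXiv:2504.02740, (2025).

\bibitem{Dav74}
E.B.~Davies.
Markovian master equations.
{\em Communications in Mathematical Physics}, {\bf 39}:91--110, (1974).

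\bibitem{EdwSok88}
R.G.~Edwards and A.D.~Sokal.
Generalization of the Fortuin--Kasteleyn--Swendsen--Wang representation and Monte Carlo algorithm.
{\em Physical Review D}, {\bf 38}:2009--2012, (1988).

\bibitem{Gin70}
J.~Ginibre.
General formulation of Griffiths' inequalities.
{\em Communications in Mathematical Physics}, {\bf 16}:310--328, (1970).

\bibitem{Gri06}
G.~Grimmett.
{\em The Random-Cluster Model}.
Springer, Berlin, (2006).

\bibitem{JerSin89}
M.~Jerrum and A.~Sinclair.
Approximating the permanent.
{\em SIAM Journal on Computing}, {\bf 18}:1149--1178, (1989).

\bibitem{KasBra16}
M.J.~Kastoryano and F.G.S.L.~Brand\~ao.
Quantum Gibbs samplers: the commuting case.
{\em Communications in Mathematical Physics}, {\bf 344}:915--957, (2016).

\bibitem{KomLanTem16}
A.~K\'om\'ar, O.~Landon-Cardinal and K.~Temme.
Necessity of an energy barrier for self-correction of Abelian quantum doubles.
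{\em Physical Review A}, {\bf 93}:052337, (2016).

\bibitem{LucPerPer23}
A.~Lucia, D.~P\'erez-Garc\'ia and A.~P\'erez-Hern\'andez.
Thermalization in Kitaev's quantum double models via tensor network techniques.
{\em Forum of Mathematics, Sigma}, {\bf 11}:e107, (2023).

\bibitem{ParPha24}
J.~Park and H.T.~Pham.
A proof of the Kahn--Kalai conjecture.
{\em Journal of the American Mathematical Society}, {\bf 37}:235--243, (2024).

\bibitem{SteEtAl25}
S.~Stengele, \'A.~Capel, L.~Gao, A.~Lucia, D.~P\'erez-Garc\'ia, A.~P\'erez-Hern\'andez, C.~Rouz\'e and S.~Warzel.
Modified logarithmic Sobolev inequalities for CSS codes.
Preprint, arXiv:2510.03090, (2025).

\bibitem{Tem17}
K.~Temme.
Thermalization time bounds for Pauli stabilizer Hamiltonians.
{\em Communications in Mathematical Physics}, {\bf 350}:603--637, (2017).

\bibitem{TemKas15}
K.~Temme and M.J.~Kastoryano.
How fast do stabilizer Hamiltonians thermalize?
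Preprint, arXiv:1505.07811, (2015).

\bibitem{YinEtAl26}
C.~Yin, Y.~Li, B.~Placke and V.~Khemani.
Local redundancies are necessary for long-lived memories in finite spatial dimensions.
Preprint, arXiv:2611.29689, (2026).

\bibitem{Yua26}
A.C.~Yuan.
Almost optimal self-correcting quantum memories in $D\geq3$ dimensions.
Preprint, arXiv:2612.02133, (2026).

\end{thebibliography}
\end{document}
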